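\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[definition]{Example}
\newtheorem{fact}[definition]{Fact}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tf}{Tf}
\DeclareMathOperator{\Zg}{Zg}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Con}{Con}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fj}{\mathfrak{j}}
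\newcommand{\hL}{\widehat{\Lambda_P}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Orders whose torsionfree Ziegler spectrum has rank at most two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the orders over a Dedekind domain for which the torsionfree part of the Ziegler spectrum has Cantor-Bendixson rank at most $2$. No assumption is made on the ambient algebra or on the residue fields. For orders in separable algebras we show that the finite values of this rank are exactly $1,3,4,5,\ldots$
\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Confirming a conjecture of Puninski, Gregory, L'Innocente and Toffalori described in \cite[Theorem 5.6]{GLT} the torsionfree part of the Ziegler spectrum of an order of finite lattice type in a separable algebra. Its Cantor-Bendixson rank is $1$. Conversely, over a complete discrete valuation domain, rank $1$ forces finite lattice type \cite[Proposition 5.3]{GLT}.

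In infinite lattice type this space has been computed for particular orders. For the integral group ring of the Klein four group it has rank $3$ \cite{PT}, and tame B\"ackstr\"om orders are treated in \cite{Gr}. Rank $2$ occurs for the plane singularities $A_\infty$ and $D_\infty$ \cite{Pu,LP}, whose ambient algebras are not semisimple. For Artin algebras, Herzog \cite{He} and Krause \cite{Kr} found a gap just above finite type: the Krull-Gabriel dimension is never $1$. The work closest to ours is that of Hiramatsu and Yoshino \cite[Theorem 1.3]{HY}. They prove such a gap for the stable category of an isolated singularity of any dimension, provided that there are uncountably many indecomposable Cohen-Macaulay modules. They leave open the countable case, which includes all orders over the $p$-adic integers in semisimple algebras.

Our setting is the following. Let $R$ be a Dedekind domain, not a field, with field of fractions $Q$. An {\sl $R$-order} is an $R$-algebra $\Lambda$ which is finitely generated and torsionfree over $R$. We put $A=Q\Lambda$ and make no assumption on this algebra. Modules are right modules, and a {\sl $\Lambda$-lattice} is a finitely generated $R$-torsionfree module. We keep the notation of \cite{GLT}:
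\begin{itemize}
\item $\Tf_\Lambda$ is the class of $R$-torsionfree modules, and $\Zg^{tf}_\Lambda$ is the corresponding closed subset of the Ziegler spectrum;
\item $\pp^1_\Lambda(\Tf_\Lambda)$ is the lattice of pp-formulas in one variable modulo equivalence on $\Tf_\Lambda$, and a subscript on an interval $[\psi,\phi]$ says where its formulas are evaluated;
\item $\hL$ is the completion of $\Lambda$ at a maximal ideal $P$ of $R$.
\end{itemize}
Discrete spaces have Cantor-Bendixson rank $0$, and intervals of finite length have m-dimension $0$. An undefined rank or dimension counts as $\infty$.

Suppose for a moment that $R$ is a complete discrete valuation domain with prime element $\pi$. We say that $\Lambda$ is of {\sl pencil type} if there are lattices $X,Y$ and classes $\zeta,\eta\in\Ext^1_\Lambda(Y,X)$ such that every indecomposable lattice is a direct summand of the middle term of one of the extensions
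\[\zeta+\pi^n\eta,\qquad n=0,1,2,\ldots\]
Allowing finitely many such pencils gives the same notion, since we can take their direct sum. Finite lattice type implies pencil type. If $A$ is semisimple then $\eta$ is a torsion element, and the two notions coincide.

The aim of the paper is to prove the following, over every Dedekind domain.
\begin{itemize}
\item For an arbitrary order $\Lambda$, the space $\Zg_\Lambda^{tf}$ has Cantor-Bendixson rank at most $2$ if and only if every $\hL$ is of pencil type. It has rank $1$ if and only if every $\hL$ is of finite lattice type (Theorem \ref{main}).
\item If $A$ is separable then the rank is never $2$ (Corollary \ref{gap}).
\item Every integer $\geq3$ is the rank for some order in a separable algebra (Theorem \ref{values}).
\end{itemize}
The same statements hold for m-dimension. We also remove the uncountability hypothesis of \cite{HY} for orders over complete discrete valuation domains (Corollary \ref{stable}). We do not decide whether the rank can be an infinite ordinal.

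The paper is arranged as follows. In \S\ref{S-chain} we turn the bound on the rank into a chain condition on pp-formulas. This needs an argument, because the isolation condition is not known for uncountable rings. In \S\ref{S-red} we show that a condition of this kind forces finite type in an extension closed part of a matrix problem. The tool is Crawley-Boevey's reduction of lift categories \cite{CB}, which Schlegel \cite{Sc} has also related to purity. In \S\ref{S-pencil} we construct the pencils. The final section \ref{S-main} contains the main theorem and the examples.

For the model theory of modules we refer to \cite{P1,P2,Zi}, and for orders to \cite{CR,Re}. Modules are counted up to isomorphism, and {\sl almost all} means all but finitely many.

\section{A chain condition}\label{S-chain}

In a pp-pair $\phi/\psi$ we always assume $\psi\leq\phi$. The pair is {\sl open} on $M$ if $\phi(M)\neq\psi(M)$. This happens exactly when the basic open set $(\phi/\psi)$ meets the support $\Supp M$. We will use the following standard results, see \cite{Zi} and \cite[Chapters 5, 12 and 13]{P2}.

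\begin{fact}\label{zg}
Let $Z$ be a closed subset of a Ziegler spectrum.
\begin{enumerate}
\item The set $(\phi/\psi)$ is compact, and the pairs lying in $[\psi,\phi]$ give a basis for it.
\item If $[\psi,\phi]_Z$ has finite length $n$, then $(\phi/\psi)\cap Z$ has at most $n$ points, all isolated in $Z$. If $Z=\Supp M$ with $M$ pure injective, they are direct summands of $M$.
\item If $(\phi/\psi)\cap Z\subseteq(\phi'/\psi')$ then, on the definable category given by $Z$, the functor $\phi/\psi$ has a finite filtration by pp-definable subquotients of $\phi'/\psi'$.
\item If $[\psi,\phi]_Z$ has m-dimension, then this equals the Cantor-Bendixson rank of $(\phi/\psi)\cap Z$.
\end{enumerate}
\end{fact}

Let $P$ be a maximal ideal of $R$. Write $\hR$ for the completion of $R$ at $P$, $\hQ$ for its field of fractions, and $P\mid x$ for the formula defining $MP$ in a module $M$. Put
\[U_P=(x=x\,/\,P\mid x)\cap\Zg^{tf}_\Lambda,\qquad \cI_P=[P\mid x,\,x=x]_{\Tf_\Lambda},\]
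and let $\cI_P(M)$ be the same interval evaluated on $M$. Its length is at most the dimension of $M/MP$ over $R/P$.

By \cite[\S3]{GLT}, the complement in $\Zg^{tf}_\Lambda$ of the union of the open sets $U_P$ is $\Zg_A$. The closure of each point of $U_P$ meets $\Zg_A$ \cite[Lemma 2.7]{GLT}. Hence, for finite $n$,
\begin{equation}\label{drop}
\text{if }\Zg^{tf}_\Lambda\text{ has rank at most }n\text{, then }U_P\text{ has rank at most }n-1.
\end{equation}

\begin{lemma}\label{dense}
The indecomposable $\hL$-lattices are pairwise distinct points of $U_P$, and they are dense in $U_P$.
\end{lemma}

\begin{proof}
They are pure injective over $\hL$ \cite[Proposition 2.2]{GLT}, hence over $\Lambda$. Every $\Lambda$-linear map between them is continuous, hence $\hL$-linear. This gives the first claim. A nontrivial pair $F$ in $\cI_P$ is open on some $\Lambda$-lattice $L$. By flatness $F(L\otimes_R\hR)=F(L)\otimes_R\hR$, and this is nonzero because $P$ annihilates $F(L)$.
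\end{proof}

\begin{prop}\label{chain}
Suppose that $U_P$ has Cantor-Bendixson rank at most $1$. Then there is $\ell\in\N$ such that, in any finite chain in $\cI_P$, at most $\ell$ of the steps are open on infinitely many indecomposable $\hL$-lattices.
\end{prop}

\begin{proof}
The set $U'$ of non isolated points of $U_P$ is compact and discrete, so finite. By compactness, a pair in $\cI_P$ which is open on infinitely many points is open on a point of $U'$. Thus it is enough to show that $\cI_P(N)$ has finite length for each $N\in U'$.

Suppose this fails for $N$. Since $U'$ is discrete, $\Supp N\cap U_P=\{N\}$. So by Fact \ref{zg}(3), $\cI_P(N)$ has no simple interval. Choose a pair $\phi/\psi$ in $\cI_P$ with $(\phi/\psi)\cap U'=\{N\}$. The other points of $(\phi/\psi)\cap U_P$ are isolated, so they form a set $\cL$ of $\hL$-lattices. In Steps 1 to 3 we obtain enough countability to run, in Step 4, a version of Ziegler's argument for countable rings \cite[\S8]{Zi}.

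\smallskip
{\sl Step 1.} $\cL$ is countable.

Otherwise $\cL$ contains an infinite sequence of distinct lattices of the same rank. Let $M$ be a nonprincipal ultraproduct of them. Then $\cI_P(M)$ has finite length and $\phi/\psi$ is open on $M$. A pair isolating a point of $U_P$ is open on at most one factor, so it is not open on $M$. Hence $N\in\Supp M$, and $\cI_P(N)$ has finite length, a contradiction.

\smallskip
{\sl Step 2.} For each $\chi\in[\psi,\phi]$ there is a finite set $\cL_\chi\subseteq\cL$ with this property: if $\sigma\in[\psi,\phi]$ and $\sigma(L)\subseteq\chi(L)$ for all $L\in\cL_\chi$, then $\sigma\leq\chi$ in $\cI_P$.

By Herzog's criterion \cite[\S1.3.2]{P2} there are a finitely presented left module $C$ and $c\in C$ such that $\chi(M)=\{a\in M : a\otimes c=0\}$ for all $M$. A surjection $\Lambda^s\to C$ embeds $C^\vee=\Hom_R(C,\hQ/\hR)$ in $\Hom_R(\Lambda^s,\hQ/\hR)$. Let $K$ be the preimage of $C^\vee$ in $\Hom_R(\Lambda^s,\hQ)$. It is a torsionfree $\hR$-module of finite rank, so $K/KP$ is finite dimensional. Therefore $\cL_\chi=\Supp K\cap(\phi/\psi)$ is finite and does not contain $N$.

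Suppose $\sigma\not\leq\chi$, and take a $\Lambda$-lattice $L$ and $a\in\sigma(L)\setminus\chi(L)$. The element $a\otimes c$ is nonzero and annihilated by $P$. So some $R$-linear map $L\otimes_\Lambda C\to\hQ/\hR$ is nonzero on it. The adjoint map $L\to C^\vee$ sends $a$ outside $\chi(C^\vee)$. As $L$ is projective over $R$, this map lifts to a $\Lambda$-linear map $L\to K$. Thus $\sigma(K)\not\subseteq\chi(K)$, and the same holds at some point of $\cL_\chi$.

\smallskip
{\sl Step 3.} Fix $a\in\phi(N)\setminus\psi(N)$, and let $p$ be the set of formulas in $[\psi,\phi]$ satisfied by $a$. There is a countably generated submodule $N_0\subseteq N$ with $a\in\chi(N_0)$ for all $\chi\in p$.

For $L\in\cL$ choose $\sigma_L\in p$ with $\sigma_L(L)$ least possible. By Step 2, each $\chi\in p$ is implied on $\Tf_\Lambda$ by $\phi$ and finitely many $\sigma_L$. Let $N_0$ be generated by $a$ and witnesses for these countably many formulas.

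\smallskip
{\sl Step 4.} The image of $N_0$ in $N/NP$ has uncountable dimension, which is absurd.

Choose a chain $(\phi_q)$ in $[\psi,\phi]$, indexed by the rationals in $[0,1]$ and strictly increasing on $N$. Let $t\in[0,1]$ be irrational. Take a filter in $\pp^1_\Lambda(N)$ which contains $\phi_q$ exactly when $q>t$, and is maximal as such. It is an irreducible pp-type \cite[4.33]{P1}. So it is the pp-type of an element $b$ in a point of $\Supp N\cap U_P$, that is, in $N$.

There is a pp-formula $\rho(x,y)$ satisfied by $(a,b)$ such that $b$ does not satisfy
\[\tau(y)\doteq\exists x\,(\psi(x)\wedge\rho(x,y)).\]
Otherwise pure injectivity would give $f\in\End N$ with $f(a)\in\psi(N)$ and $f(b)=b$. Then neither $f$ nor $1-f$ would be invertible, although $\End N$ is local. By maximality of the filter, after adding to $\rho$ a conjunct in $y$, we have $\tau(N)\subseteq\phi_{q_0}(N)$ for some $q_0<t$.

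The formula $\psi+(\phi\wedge\exists y\,\rho)$ belongs to $p$. So there are $a'\in\psi(N_0)$ and $b_t\in N_0$ with $\rho(a-a',b_t)$. Then $\rho(a',b-b_t)$ holds, whence $b-b_t\in\phi_{q_0}(N)$. Thus $b_t\in\phi_q(N)$ exactly when $q>t$. It follows that the elements $b_t$ are linearly independent modulo $NP$.
\end{proof}

\section{Matrix reductions}\label{S-red}

In this section and the next, $R$ is a complete discrete valuation domain with prime element $\pi$ and residue field $k$. Subcategories are full and closed under finite direct sums and direct summands. We write $\add X$ for the smallest one containing $X$.

Let $\cC$ be a subcategory of the finitely generated modules over a module-finite $R$-algebra. The pp-pairs over this algebra, viewed as functors, form an abelian category. Those which vanish on almost all indecomposables of $\cC$ form a Serre subcategory. Let $\lambda_\cC(F)$ be the length of $F$ in the quotient category. We call $\cC$ {\sl thin} if $\lambda_\cC(F/F\pi)$ is finite for every pp-pair $F$.

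An $R$-linear functor $\Phi:\cC\to\cD$ between two such categories is {\sl definable} if the module $\Phi(L)$ is given, uniformly in $L$, by a pp-pair and pp-definable maps. Then $F\Phi$ is a pp-pair whenever $F$ is.

\begin{lemma}\label{transfer}
Let $\Phi:\cC\to\cD$ be definable, and suppose that almost all indecomposables of $\cD$ are direct summands of objects $\Phi(L)$. Then $\lambda_\cD(F)\leq\lambda_\cC(F\Phi)$ for all $F$. In particular, if $\cC$ is thin then so is $\cD$.
\end{lemma}

\begin{proof}
Each $\Phi(L)$ has finitely many indecomposable summands. So if a subquotient $G$ of $F$ is nonzero on infinitely many indecomposables, the same is true of $G\Phi$.
\end{proof}

Let $S$ be a module-finite $R$-algebra, $M$ an $S$-bimodule which is central and of finite length over $R$, and $d:S\to M$ an $R$-linear derivation. A {\sl connection} is a finitely generated projective $S$-module $E$ with an additive map $\nabla:E\to E\otimes_SM$ such that
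\[\nabla(xs)=\nabla(x)s+x\otimes d(s).\]
Morphisms are the $S$-linear maps $f$ with $\nabla'f=(f\otimes1)\nabla$. We obtain a Krull-Schmidt category $\Con(S,M,d)$. This is a way of presenting the lift categories of \cite{CB}.

Every $E$ carries a connection, since $S$ does, and the connections on $E$ form a coset of $\Hom_S(E,E\otimes M)$. An {\sl extension} of connections is a short sequence of morphisms which is exact over $S$. An extension of $E''$ by $E'$ is thus given by a triangular connection on $E'\oplus E''$, with an arbitrary corner entry in $\Hom_S(E'',E'\otimes M)$.

If $m_1,\ldots,m_n$ generate $M$, a connection is determined by $E$ and the relation $\nabla x=\sum y_i\otimes m_i$ on $E^{n+1}$. In this way connections are finitely generated modules over a triangular matrix algebra, so the notions above apply to them.

We first treat the smallest problems, for which we recall the following.

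\begin{fact}[\cite{DR,Ri}]\label{ranktwo}
Let $H$ be a finite dimensional hereditary algebra of infinite type with two simple modules, and let $\tau$ be its Auslander-Reiten translation. Each indecomposable module is preprojective, preinjective or regular. The image of a map between regular modules is regular, and every nonzero regular module has self-extensions. For $V$ indecomposable projective, $\dim\tau^{-n}V$ is strictly increasing for large $n$, and dually for injectives.
\end{fact}

\begin{lemma}\label{base}
Let $S$ be semisimple, $B$ a simple bimodule and $\cD$ a thin extension closed subcategory of $\Con(S,B,d)$. Then $\cD$ has finitely many indecomposables. If one of them is simple over its endomorphism ring, then it is simple over $S$ and is determined by its underlying $S$-module.
\end{lemma}

\begin{proof}
The category $\Con(S,B,d)$ is abelian, and there are exact sequences
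\begin{equation}\label{four}
0\to\Hom(V,W)\to\Hom_S(V,W)\to\Hom_S(V,W\otimes B)\to\Ext^1(V,W)\to0.
\end{equation}
So $\Ext^1$ is right exact. Since $\pi$ acts as zero, $\lambda_\cD(F)$ is finite for all $F$.

\smallskip
{\sl Step 1.} $\cD$ is closed under images.

We use a device from \cite{HR}. Let $Z$ be the image of a map $V\to W$ in $\cD$. The class of $W$ in $\Ext^1(W/Z,Z)$ comes from an extension $Y$ of $W/Z$ by $V$. This gives an exact sequence $0\to V\to Z\oplus Y\to W\to0$, so $Z\in\cD$.

In particular, a nonzero image of least dimension of an endomorphism of $V\in\cD$ lies in $\cD$. Such an image is a {\sl brick}, that is, its endomorphism ring is a division ring.

\smallskip
{\sl Step 2.} No brick $V\in\cD$ has self-extensions.

The iterated extensions of $V$ lie in $\cD$ and form an abelian category with $V$ as its only simple object \cite[1.2]{Ri}. Suppose $\Ext^1(V,V)\neq0$. Then this category has a uniserial object $V[n]$ of each length $n$: to get $V[n+1]$, lift a nonzero class along the surjection $\Ext^1(V,V[n])\to\Ext^1(V,V)$. Define pp-definable subobjects by $s_0W=0$ and by letting $s_{j+1}W/s_jW$ be the sum of the images of all maps $V\to W/s_jW$. Each $s_{j+1}/s_j$ is nonzero on all $V[n]$ with $n>j$. This contradicts thinness.

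\smallskip
Now $B=\iota B\iota'$ for primitive central idempotents $\iota,\iota'$ of $S$.

\smallskip
{\sl Step 3.} The case $\iota=\iota'$.

Here $d(\iota)=0$, so every connection splits as $V\iota\oplus V(1-\iota)$, with $\nabla=0$ on the second summand. If $V=V\iota\neq0$, then $V\otimes B\cong V^n$ over $S$ for some $n\geq1$. Counting dimensions in \eqref{four} gives $\Ext^1(V,V)\neq0$. By Steps 1 and 2, no such $V$ lies in $\cD$. So the indecomposables of $\cD$ are simple $S$-modules with $\nabla=0$.

\smallskip
{\sl Step 4.} The case $\iota\neq\iota'$.

Expanding $d(\iota s)=d(s\iota)$ gives $d(s)=sd(\iota)-d(\iota)s$. Replacing $\nabla(x)$ by $\nabla(x)-x\otimes d(\iota)$, we may assume $d=0$. Apart from finitely many simple direct summands, connections are then modules over a hereditary algebra $H$ with two simple modules. An indecomposable which is simple over its endomorphism ring is concentrated in one block of $S$, so it has $\nabla=0$ and is simple over $S$. It remains to prove finiteness when $H$ has infinite type.

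By Steps 1 and 2 and Fact \ref{ranktwo}, $\cD$ contains no nonzero regular module. Suppose it contains $V_n=\tau^{-n}V$ for infinitely many $n$, where $V$ is indecomposable projective. Put $F_i=\Hom(\tau^{-i}H,-)$. Then $\dim F_i(V_n)=\dim V_{n-i}$ for $n\geq i$. So for $i<j$ we have $\dim F_i(V_n)>\dim F_j(V_n)$ for all large $n$.

Every pp-pair is a subquotient of a power of the forgetful functor. Hence the quotient category defining $\lambda_\cD$ has finitely many simple objects $G_1,\ldots,G_s$. For each $F$,
\[\dim F(W)=\sum\nolimits_l\,[F:G_l]\,\dim G_l(W)\]
for almost all indecomposable $W\in\cD$. By Dickson's lemma there are $i<j$ with $[F_i:G_l]\leq[F_j:G_l]$ for all $l$, a contradiction. Preinjective modules are treated in the same way, using $F_i=\Hom(-,\tau^iH^*)^*$, where $*$ is the $k$-dual.
\end{proof}

\begin{theorem}\label{thin}
A thin extension closed subcategory $\cC$ of $\Con(S,M,d)$ has only finitely many indecomposable objects.
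\end{theorem}

\begin{proof}
Let $\fr$ be the radical of $S$, and let $w(\cC)$ be the value of $\lambda_\cC$ on the functor $E\mapsto E/E\fr$. It is finite. We use lexicographic induction on the pair formed by $w(\cC)$ and the $R$-length of $M$, for all $S,M,d$ at once.

The case $M=0$ is clear. Otherwise let $M'$ be a maximal sub-bimodule, $B=M/M'$, and $\bar d:S\to B$ the induced derivation. Each connection $E$ has a reduction $\bar E$ in $\Con(S,B,\bar d)$, with the same underlying module. By Nakayama's lemma $\fr B=B\fr=0$. So the restriction of $\bar d$ to $\fr$ is a bimodule map, and is onto or zero.

\smallskip
{\sl Step 1.} Only finitely many indecomposables $X$ are summands of reductions of objects of $\cC$. If $X/X\fr$ is simple over $\End X$, then the underlying module of $X$ is indecomposable and determines $X$.

Suppose $\bar d(\fr)=B$, and let $\nabla,\nabla':E\to E\otimes B$ be two connections. The restriction of $\nabla'$ to $E\fr$ is $S$-linear and onto. So $\nabla'-\nabla=\nabla'g$ for some $S$-linear $g:E\to E\fr$. As $g\otimes1=0$, the map $1-g$ is an isomorphism from $\nabla$ to $\nabla'$. Thus each $E$ carries just one connection up to isomorphism, and the claim follows.

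Suppose $\bar d(\fr)=0$. Then $E\mapsto E/E\fr$ is a full functor from $\Con(S,B,\bar d)$ to $\Con(S/\fr,B,\bar d)$ which reflects isomorphisms. Let $\cD$ consist of the summands of the images of objects of $\cC$. It is thin by Lemma \ref{transfer}. It is extension closed, because corner entries of extensions lift by projectivity. Now apply Lemma \ref{base}.

\smallskip
{\sl Step 2.} The reduced problem.

Let $X_1,\ldots,X_s$ be those indecomposables from Step 1 which occur in $\bar E$ for infinitely many indecomposable $E\in\cC$. Put $X=\bigoplus X_i$ and $\cC'=\{E\in\cC:\bar E\in\add X\}$. Then $\cC'$ contains almost all indecomposables of $\cC$, so we may assume $X\neq0$. Lift $X$ to a connection $(E_0,\nabla_0)$ in $\Con(S,M,d)$, and put
\[S_1=\End X,\qquad M_1=\Hom_S(E_0,E_0\otimes M'),\qquad d_1(f)=\nabla_0f-(f\otimes1)\nabla_0.\]
To a connection $(E,\nabla)$ with $\bar E\in\add X$ we associate $E_1=\Hom(X,\bar E)$ and
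\[\nabla_1(f)=\nabla f-(f\otimes1)\nabla_0\ \in\ \Hom_S(E_0,E\otimes M')=E_1\otimes_{S_1}M_1.\]
This is an object of $\Con(S_1,M_1,d_1)$. The construction is an equivalence onto that category, with inverse
\[E=E_1\otimes_{S_1}E_0,\qquad \nabla(f\otimes x)=\nabla_1(f)(x)+f\otimes\nabla_0(x).\]
The formulas show that it is definable and that its inverse preserves extensions. So the image $\cC_1$ of $\cC'$ is thin and extension closed.

\smallskip
{\sl Step 3.} The induction hypothesis applies to $\cC_1$.

Let $T_i$ be the simple left $S_1$-module corresponding to $X_i$, and let $w_i$ be the value of $\lambda_{\cC'}$ on $E\mapsto E_1\otimes T_i$. This functor is nonzero exactly when $X_i$ occurs in $\bar E$, so $w_i\geq1$. Let $n_i\geq1$ be the length of $X_i/X_i\fr$ over $\End X_i$. It is the multiplicity of $T_i$ in $E_0/E_0\fr$. Since $E/E\fr=E_1\otimes_{S_1}E_0/E_0\fr$ and $S_1$ is basic, Lemma \ref{transfer} gives
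\[w(\cC)=\sum n_iw_i\ \geq\ \sum w_i\ \geq\ w(\cC_1).\]
If $w(\cC)=w(\cC_1)$, then all $n_i$ equal $1$. By Step 1, $E_0$ is then a direct sum of pairwise non isomorphic indecomposable projectives. So $E_0\cong\iota S$ for an idempotent $\iota$, and $M_1\cong\iota M'\iota$ has smaller length than $M$.
\end{proof}

\section{Pencils of lattices}\label{S-pencil}

Let $\Lambda$ be an order over the complete discrete valuation domain $R$. For a pp-formula $\phi$, let $\phi^{(n)}$ be obtained by turning its equations into congruences modulo $\pi^n$. It defines in $L$ the preimage of $\phi(L/L\pi^n)$. We call such formulas {\sl truncated}. Throughout this section we assume the following condition.
\begin{itemize}
\item[(C)] There is $\ell\in\N$ such that, in any finite chain of truncated formulas in $[\pi\mid x,\,x=x]_{\Tf_\Lambda}$, at most $\ell$ of the steps are open on infinitely many indecomposable lattices.
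\end{itemize}
We will show that $\Lambda$ is of pencil type. Using only truncated formulas will let us apply this to completions without any separability hypothesis. We begin with a variant of Maranda's argument.

\begin{lemma}\label{approx}
Let $T$ be a lattice, $c\in\N$ and $\phi$ a pp-formula. For all large $n$, and all lattices $L$ such that $\pi^c1_L$ factors through $\add T$, every tuple in $\phi^{(n)}(L)$ is congruent modulo $\pi$ to a tuple in $\phi(L)$.
\end{lemma}

\begin{proof}
Write $\phi$ as $\exists\mathbf y\,(\mathbf x,\mathbf y)H=0$, and let $G(L)$ be the cokernel of the matrix $H$ acting on tuples from $L$. If $\pi^t$ annihilates the torsion of $G(T)$, then $\pi^{c+t}$ annihilates that of $G(L)$. Let $n>c+t$ and $(\mathbf x,\mathbf y)H=\mathbf z\pi^n$. Then $\mathbf z\pi^{c+t}=(\mathbf x',\mathbf y')H$ for some $\mathbf x',\mathbf y'$, and $\mathbf x-\mathbf x'\pi^{n-c-t}\in\phi(L)$.
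\end{proof}

Taking for $\phi$ a presentation of a lattice, we see that two lattices which are isomorphic modulo every power of $\pi$ are isomorphic.

\begin{lemma}\label{serial}
The indecomposable projective $A$-modules and the indecomposable injective $A$-modules have length at most $2$.
\end{lemma}

\begin{proof}
Call an indecomposable lattice $Z$ a {\sl limit} if, for each $n$, $Z/Z\pi^n$ is a summand of $L/L\pi^n$ for infinitely many indecomposable lattices $L$. Given $s$ distinct limits, Fact \ref{zg}(2) yields a chain of formulas above $\pi\mid x$ with $s$ steps, each open on one of them. By Lemma \ref{approx} this remains true after truncating at a large $n$. Each step is then open on infinitely many indecomposable lattices. So there are at most $\ell$ limits.

Let $V$ be a finite dimensional indecomposable $A$-module and $W$ a nonzero proper submodule. Let $L$ be a lattice spanning $V$, and put $X=L\cap W$ and $Y=L/X$. The lattices $L_n=L+X\pi^{-n}$ are indecomposable, and $L_n$ is isomorphic to $X\oplus Y$ modulo $\pi^n$. So no isomorphism class occurs infinitely often among them. We draw two conclusions.
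\begin{itemize}
\item A finite dimensional $A$-module which is not semisimple is spanned by infinitely many non isomorphic lattices.
\item All indecomposable summands of $X$ and $Y$ are limits.
\end{itemize}
As $L$ varies, $X$ and $Y$ run through all lattices spanning $W$ and $V/W$, up to isomorphism. Since there are finitely many limits, $W$ and $V/W$ are semisimple.

If $V$ is projective and not simple, take $W$ simple. Then $W$ is the radical of $V$, so $V$ has length $2$. If $V$ is injective, argue dually with $W$ maximal.
\end{proof}

\begin{prop}\label{sandwich}
Let $\Gamma\supseteq\Lambda$ be an order in $A$ and $T$ a $\Gamma$-lattice. Only finitely many indecomposable $\Lambda$-lattices $L$ satisfy $L\Gamma\in\add T$.
\end{prop}

\begin{proof}
Let $\cC$ be the category of lattices with $L\Gamma\in\add T$, and choose $c\geq1$ with $\Gamma\pi^c\subseteq\Lambda$. For $L\in\cC$ the map $\pi^c1_L$ factors through $L\Gamma$. By Lemma \ref{approx}, every finite chain above $\pi\mid x$ agrees on $\cC$ with a chain of truncated formulas. So $\lambda_\cC(x=x/\pi\mid x)\leq\ell$. Any functor $F/F\pi$ vanishes on $A$-modules, so $\cC$ is thin by Fact \ref{zg}(3).

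Put $S=\Lambda\times\End T$ and $M=T/T\pi^c$. The objects of $\Con(S,M,0)$ can be written as triples $(G,K,u)$, where $G$ is a finitely generated projective $\Lambda$-module, $K\in\add T$, and $u:G\to K/K\pi^c$ is $\Lambda$-linear. Let $\cD$ consist of the triples for which the image of $u$ generates $K/K\pi^c$ over $\Gamma$. It is closed under summands and extensions. There is a definable functor
\[\Phi:\cC\to\cD,\qquad L\mapsto(L\otimes_R\Lambda,\ L\Gamma,\ \text{multiplication}).\]
Conversely, for a triple in $\cD$ let $L=\Psi(G,K,u)$ be the preimage in $K$ of the image of $u$. Then $L\Gamma=K$, so $\Psi$ is an additive functor $\cD\to\cC$. Moreover $\Psi\Phi$ is the identity.

If $(G,K,u)$ is indecomposable and $K\neq0$, then $u$ is a projective cover of $L/K\pi^c$, so the triple is a summand of $\Phi(L)$. Only finitely many indecomposable triples have $K=0$. By Lemma \ref{transfer} and Theorem \ref{thin}, $\cD$ has finitely many indecomposables. Applying $\Psi$, so has $\cC$.
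\end{proof}

Let $J$ be the radical of $A$. By Lemma \ref{serial}, $J^2=0$, and each indecomposable projective $A$-module of length $2$ is injective. Put $I=\Lambda\cap J$ and $\bar\Lambda=\Lambda/I$. For a lattice $L$ put $X_L=L\cap QLJ$. Then $LI$ is a sublattice of $X_L$ of the same rank $r$. The {\sl exponents} of $L$ are the integers $0\leq n_1\leq\dots\leq n_r$ with
\[X_L/LI\cong\bigoplus\nolimits_i R/R\pi^{n_i}.\]
Enlarging $X_L$ within $X_L\pi^{-c}$ raises each $n_i$ by at most $c$, and enlarging $LI$ within $LI\pi^{-c}$ lowers each $n_i$ by at most $c$. For lattices over an overorder $\Gamma$ we define exponents using $\fj=\Gamma\cap J$ in place of $I$.

\begin{lemma}\label{over}
There is an order $\Gamma\supseteq\Lambda$ in $A$ with the following properties. The exponents of an indecomposable $\Gamma$-lattice differ by at most $1$. Only finitely many indecomposable $\Gamma$-lattices have all their exponents below a given bound.
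\end{lemma}

\begin{proof}
As $R$ is complete, $\bar\Lambda$ lies in a maximal order $\bar\Gamma$ of $A/J$. This is a product of matrix rings over the valuation rings of division algebras \cite[\S\S12, 13, 17]{Re}. Choose a finitely generated $R$-module $\Gamma_0$ with $\Lambda\subseteq\Gamma_0\subseteq A$ and image $\bar\Gamma$. Then choose a finitely generated $\bar\Gamma$-bimodule $\fj\subseteq J$ with $\Gamma_0\cap J\subseteq\fj$ and $\Gamma_0\Gamma_0\subseteq\Gamma_0+\fj$. Now $\Gamma=\Gamma_0+\fj$ is an order with $\Gamma\cap J=\fj$ and $\Gamma/\fj=\bar\Gamma$.

We claim that $\End G\to\End(G\fj)$ is onto for each projective $\Gamma$-lattice $G$. First let $G$ be indecomposable with $G\fj\neq0$. Then $QG$ is projective and injective of length $2$. So $\End QG$ maps onto the endomorphism rings of its top and of its socle, and identifies these two division algebras. Their valuation rings are $\End(G/G\fj)$ and $\End(G\fj)$. As $\End G$ maps onto the first, it maps onto the second. For non isomorphic such $G$ the modules $QG$ have non isomorphic socles, so the claim follows in general.

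Let $K$ be a $\Gamma$-lattice. Then $K/X_K$ is projective over $\bar\Gamma$, so it equals $G/G\fj$ for a projective $G$. Hence $K$ is the pushout of $G\fj\subseteq G$ along a map $\mu:G\fj\to X_K$ with image $K\fj$. Put $\mu$ in Smith normal form over $\bar\Gamma$. By the claim and lifting of idempotents, the resulting decomposition of $G\fj$ comes from one of $G$. So if $K$ is indecomposable, then $G$ is indecomposable and $K=G+X_K\subseteq QG$, where $QX_K$ is simple or zero. The $\bar\Gamma$-lattices in a simple module form a chain, and both assertions follow.
\end{proof}

Fix such a $\Gamma$, and $c\geq1$ with $\Gamma\pi^c\subseteq\Lambda$. For $K=L\Gamma$ we have
\begin{equation}\label{compare}
X_L\subseteq X_K\subseteq X_L\pi^{-c},\qquad LI\subseteq K\fj\subseteq LI\pi^{-c}.
\end{equation}
So corresponding exponents of $L$ and $K$ differ by at most $c$.

\begin{cor}\label{expo}
\begin{enumerate}
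\item Only finitely many indecomposable $\Lambda$-lattices have all their exponents below a given bound. In particular $\bar\Lambda$ is of finite lattice type.
\item There is $m\in\N$ such that each integer $n>m$ is an exponent of only finitely many indecomposable $\Lambda$-lattices.
\end{enumerate}
\end{cor}

\begin{proof}
(1) follows from Lemma \ref{over} and Proposition \ref{sandwich}, since $\bar\Lambda$-lattices have no exponents at all. For (2), let $\chi_n$ be the truncated formula expressing $x\pi^n\in LI+L\pi^{n+1}$. These formulas form an ascending chain above $\pi\mid x$, and $\dim\chi_n(L)/L\pi$ is the number of exponents $\leq n$. So $\chi_n/\chi_{n-1}$ is open on $L$ exactly when $n$ is an exponent of $L$. Now use (C).
\end{proof}

Fix such an $m$. The exponents of almost every indecomposable lattice thus fall into two groups, those at most $m$ and some very large ones. We will show that the large ones can be shifted together.

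A {\sl triple} $(X,Y,\xi)$ now consists of $\bar\Lambda$-lattices $X,Y$ and a class $\xi\in\Ext^1_\Lambda(Y,X)$. A morphism of triples is a pair of maps $f:X\to X'$, $g:Y\to Y'$ with $f\xi=\xi'g$. A lattice $L$ gives the triple with $X=X_L$ and $Y=L/X_L$. This functor is full, and its kernel has square zero. So it preserves and reflects indecomposability and isomorphism.

Let $\theta Y$ be the quotient of $Y\otimes_\Lambda I$ by its torsion. It is a $\bar\Lambda$-lattice. Multiplication in the middle term $L$ of $\xi$ defines a map $\bar\xi:\theta Y\to X$ with image $LI$. The triples which come from lattices are those with $Q\bar\xi$ onto. Consider the natural maps
\begin{equation}\label{natural}
\Ext^1_\Lambda(Y,X)\to\Hom(\theta Y,X),\qquad \Hom(Y,Y')\to\Hom(\theta Y,\theta Y').
\end{equation}
The kernel of the first is the torsion module $\Ext^1_{\bar\Lambda}(Y,X)$. Both cokernels are torsion too. Indeed $Q\theta Y$ is the radical of the projective cover of $QY$. So over $Q$ the first map is onto by forming pushouts, and the second is onto because indecomposable projectives of length $2$ are injective.

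As $\bar\Lambda$ is of finite lattice type, there is $e\geq1$ such that $\pi^e$ annihilates this kernel and these cokernels for all $\bar\Lambda$-lattices $X,Y,Y'$. In particular $\xi\mapsto\bar\xi$ is injective on $\pi^e\Ext^1_\Lambda(Y,X)$. Put
\[b=m+2c,\qquad \nu=b+c+3e.\]
For a map $f:QX\to QX'$ let $v(f)$ be the supremum of the integers $j$ with $f(X)\subseteq X'\pi^j$.

\begin{definition}
{\rm A {\sl splitting} of $(X,Y,\xi)$ is a pair of idempotent endomorphisms of $QX$ and $QY$, both written $\eps$, with $v(\eps)\geq-c$ and $\eps\bar\xi=\bar\xi\,\theta(\eps)$, such that $a=(1-\eps)\bar\xi$ and $h=\eps\bar\xi$ satisfy}
\[(1-\eps)X\pi^b\subseteq a(\theta Y),\qquad v(h)\geq\nu.\]
\end{definition}

Given a splitting, there is a unique $\eta\in\pi^e\Ext^1_\Lambda(Y,X)$ with $\bar\eta=h$, because $\nu\geq2e$. For $n\geq0$ we put
\[\xi[n]=(\xi-\eta)+\pi^n\eta.\]
This class is congruent to $\xi$ modulo $\pi^e$, and its image in $\Hom(\theta Y,X)$ is $a+\pi^nh$.

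\begin{lemma}\label{shift}
Let $\xi$ and $\xi'$ be triples with splittings, and let $j,n\geq0$. Every morphism $(f,g):\xi[j]\to\xi'[j]$ is congruent modulo $\pi^e$ to a morphism $\xi[n]\to\xi'[n]$. Consequently, neither the indecomposability of $\xi[n]$ nor the existence of an isomorphism $\xi[n]\cong\xi'[n]$ depends on $n$.
\end{lemma}

\begin{proof}
The surjection $\theta Y\to a(\theta Y)$ of $\bar\Lambda$-lattices has a section up to the factor $\pi^e$. So there is $s:QX\to Q\theta Y$ with
\[as=1-\eps,\qquad s\eps=0,\qquad v(s)\geq-b-e.\]
Define $s'$ in the same way. We have $f(a+\pi^jh)=(a'+\pi^jh')\theta(g)$. Multiply on the left by $\eps'$, and on the right by $\theta(\eps)$ or $\theta(1-\eps)$. With $z=h'\theta(g(1-\eps))$ this gives
\[\eps'fh=h'\theta(g\eps),\qquad \eps'fa=\pi^jz.\]
Putting $t=\pi^n-\pi^j$, we deduce
\begin{equation}\label{error}
f(a+\pi^nh)-(a'+\pi^nh')\theta(g)=t\big((1-\eps')fh-z\big).
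\end{equation}

Let $u=zs$. Then $uh=0$. Also $ua=z$, because $z=\pi^{-j}\eps'fa$ and $asa=a$. Moreover $v(u)\geq\nu-c-b-e=2e$. The map $\theta(1-\eps')s'fh$ satisfies the same estimate, so it equals $\theta(w)$ for some $w:Y\to Y'$ with $v(w)\geq e$. Then $a'\theta(w)=(1-\eps')fh$ and $h'\theta(w)=0$.

Put $\tilde f=f+tu$ and $\tilde g=g+tw$. By \eqref{error}, the class $\tilde f\xi[n]-\xi'[n]\tilde g$ is in the kernel of the first map in \eqref{natural}. It is also congruent modulo $\pi^e$ to $f\xi[j]-\xi'[j]g=0$. So it is zero, and $(\tilde f,\tilde g)$ is the required morphism.

For the last assertion, note that a morphism of triples is invertible if and only if its components are invertible modulo $\pi$, and that a triple is indecomposable if and only if its endomorphism ring is local.
\end{proof}

\begin{theorem}\label{pencil}
If $\Lambda$ satisfies {\rm (C)}, then it is of pencil type.
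\end{theorem}

\begin{proof}
Let $\mathcal F$ be the set of indecomposable lattices which either have all exponents $\leq m$, or have an exponent in $(m,\nu+2c]$. It is finite by Corollary \ref{expo}. For each member of $\mathcal F$ whose triple admits a splitting, choose one. This gives finitely many pencils. We show that every indecomposable $L\notin\mathcal F$ is a middle term in one of them.

Let $(X,Y,\xi)$ be the triple of $L$ and let $K=L\Gamma$. Each exponent of $K$ is $\leq m+c$ or $>\nu+c$, and the second kind occurs. By Lemma \ref{over}, $K=K_1\oplus K_0$, where $K_1$ has only exponents of the first kind and $K_0$ only exponents of the second. Let $\eps$ be the projection of $QL$ onto $QK_0$. Since $\pi^c\eps\in\End L$, the idempotents induced on $QX$ and $QY$ satisfy $v(\eps)\geq-c$. By \eqref{compare},
\[(1-\eps)X\pi^{m+2c}\subseteq K_1\fj\,\pi^c\subseteq(1-\eps)LI,\qquad \eps LI\subseteq K_0\fj\subseteq X_K\pi^{\nu+c}\subseteq X\pi^\nu.\]
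So $\eps$ is a splitting, and $h\neq0$.

Put $n=v(h)-\nu$ and $h_0=\pi^{-n}h$. Take $\eta_0\in\pi^e\Ext^1_\Lambda(Y,X)$ with $\bar\eta_0=h_0$, and let $\xi_0=\xi-\pi^n\eta_0+\eta_0$. Then $\eps$ is a splitting of $\xi_0$, and $\xi=\xi_0[n]$. As $a+h_0$ is onto over $Q$, $\xi_0$ is the triple of a lattice $L_0$. By Lemma \ref{shift}, $L_0$ is indecomposable.

Since $v(h_0)=\nu$, the least exponent of the inclusion $h_0(\theta Y)\subseteq\eps X$ lies in $[\nu,\nu+c]$. Furthermore
\[X\subseteq(1-\eps)X\oplus\eps X\subseteq X\pi^{-c},\qquad L_0I\subseteq a(\theta Y)\oplus h_0(\theta Y)\subseteq L_0I\pi^{-c}.\]
So $L_0$ has an exponent in $[\nu-c,\nu+2c]$. As $\nu-c>m$, we get $L_0\in\mathcal F$. By Lemma \ref{shift} the isomorphism class of $\xi_0[n]$ does not depend on the splitting of $\xi_0$. So $L$ occurs in the pencil chosen for $L_0$.
\end{proof}

\section{The values of the rank}\label{S-main}

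We return to an arbitrary order $\Lambda$ over an arbitrary Dedekind domain $R$. First we prove the converse of what has been done so far.

\begin{prop}\label{converse}
Suppose that $\hL$ is of pencil type. Then $\cI_P$ has m-dimension at most $1$. Almost all points of $U_P$ are $\hL$-lattices, and $N/NP$ is finite dimensional for every $N\in U_P$.
\end{prop}

\begin{proof}
Let $\pi$ be a prime element of $\hR$ and $L_n$ the middle term of $\zeta+\pi^n\eta$. Extensions of lattices split over $\hR$, so $\zeta$ and $\eta$ are represented by derivations $\hL\to\Hom_{\hR}(Y,X)$. Thus $\zeta+t\eta$ defines a $\hL[t]$-module $\mathcal E$, free of finite rank over $\hR[t]$, which specialises to $L_n$ at $t=\pi^n$. Consider the valuation domains
\[V_0=\hR+t\,\hQ[t]_{(t)}\ \subseteq\ V=\hR+t\,\hQ[[t]].\]
In both, $\pi$ generates the maximal ideal and the residue field is $R/P$. Put $W=\mathcal E\otimes_{\hR[t]}V$. Then $W/WP$ is finite dimensional, so $\cI_P(W)$ has finite length. As $V$ is a maximal valuation domain, $W$ is linearly compact over $V$, hence pure injective over $\Lambda$.

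Take any nonprincipal ultrafilter on $\N$, and let $R^*$ be the corresponding ultrapower of $\hR$. Sending $t$ to $(\pi^n)_n$ defines a local embedding $V_0\to R^*$, and the ultraproduct of the $L_n$ is $\mathcal E\otimes R^*$. Both $R^*$ and $V$ are faithfully flat over $V_0$, and pp-pairs commute with flat base change. So a pair is open on this ultraproduct if and only if it is open on $W$.

Now let $\phi/\psi$ be a pair in $\cI_P$ which is not open on $W$. It is open on only finitely many $L_n$, hence on only finitely many indecomposable $\hL$-lattices. If $L$ is their direct sum, then $[\psi,\phi]_{\Tf_\Lambda}\cong[\psi,\phi]_L$ by Lemma \ref{dense}, and this has finite length. So collapsing the intervals of finite length in $\cI_P$ gives a quotient of $\cI_P(W)$. This proves the first claim.

It also shows that each point of $U_P\setminus\Supp W$ is isolated, hence a lattice. By Fact \ref{zg}(2), the remaining points are finitely many direct summands of $W$.
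\end{proof}

\begin{theorem}\label{main}
Let $R$ be a Dedekind domain and $\Lambda$ an $R$-order in any finite dimensional $Q$-algebra $A$. The following are equivalent:
\begin{enumerate}
\item $\Zg^{tf}_\Lambda$ has Cantor-Bendixson rank at most $2$;
\item $\pp^1_\Lambda(\Tf_\Lambda)$ has m-dimension at most $2$;
\item $\hL$ is of pencil type for every maximal ideal $P$ of $R$.
\end{enumerate}
In this case the rank and the m-dimension agree. They equal $1$ if every $\hL$ is of finite lattice type, and $2$ otherwise. The points of $\Zg^{tf}_\Lambda$ are then
\begin{itemize}
\item the indecomposable $\hL$-lattices, for all $P$,
\item for each $P$, finitely many further points $N$ with $0<\dim N/NP<\infty$,
\item finitely many indecomposable $A$-modules.
\end{itemize}
\end{theorem}

\begin{proof}
(2) implies (1), with equality of the two invariants, by Fact \ref{zg}(4).

Assume (1). By \eqref{drop}, Proposition \ref{chain} applies to each $P$. Since $\hL/\hL P^n=\Lambda/\Lambda P^n$, every truncated formula over $\hL$ is equivalent on $\hL$-modules to a formula over $\Lambda$. By Lemma \ref{dense}, a chain of truncated formulas above $P\mid x$ therefore comes from a chain in $\cI_P$. So $\hL$ satisfies (C), and Theorem \ref{pencil} gives (3).

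Assume (3), and fix some $P$. The indecomposable $\hL$-lattices have bounded rank, so the finite dimensional indecomposable $A\otimes_Q\hQ$-modules have bounded dimension. By Roiter's theorem this algebra has finite representation type, so its lattice of pp-formulas has finite length. By faithful flatness $\pp^1_A$ embeds in that lattice. Hence $\pp^1_A$ has finite length, and $\Zg_A$ is finite and discrete.

By \cite[Corollary 3.6]{GLT}, $\pp^1_\Lambda(\Tf_\Lambda)$ has m-dimension as soon as $\pp^1_A$ and all $\cI_P$ have. Proposition \ref{converse} shows that this is so, and that the second Cantor-Bendixson derivative of $\Zg^{tf}_\Lambda$ lies in $\Zg_A$. The third derivative is then empty. This gives (2), and the list of points follows from the same proposition.

The rank is at least $1$ by \eqref{drop}. If it is $1$, then each $U_P$ is discrete and compact, so $\hL$ is of finite lattice type by Lemma \ref{dense}. Conversely, if every $\hL$ is of finite lattice type, then every $\cI_P$ has finite length by the same lemma. So the first derivative already lies in $\Zg_A$.
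\end{proof}

\begin{cor}\label{gap}
Suppose that $A$ is separable, or just that $A\otimes_Q\hQ$ is semisimple for every $P$. If some $\hL$ is of infinite lattice type, then the Cantor-Bendixson rank of $\Zg^{tf}_\Lambda$ and the m-dimension of $\pp^1_\Lambda(\Tf_\Lambda)$ are at least $3$. Neither can equal $2$.
\end{cor}

\begin{proof}
In a semisimple algebra, pencil type means finite lattice type.
\end{proof}

Next we state the gap in the terms used in \cite{HY}.

\begin{cor}\label{stable}
Let $R$ be a complete discrete valuation domain and $A$ semisimple. The category of finitely presented contravariant functors on the category of $\Lambda$-lattices modulo projectives does not have Krull-Gabriel dimension $1$.
\end{cor}

\begin{proof}
Its objects are the contravariant defects of short exact sequences of lattices. Passing to covariant defects is a duality onto the category of pp-pairs on $\Tf_\Lambda$ which vanish on injective lattices. There are finitely many indecomposable injective lattices. They are closed in $U_P$ by Fact \ref{zg}(2). They are isolated, as in \cite[Lemma 2.4]{GLT}, because they are sources of left almost split maps. So their complement in $U_P$ is compact and open, and is therefore the open set of such a pp-pair.

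If the dimension is at most $1$, it follows that $U_P$ has rank at most $1$. By Proposition \ref{chain} and Theorem \ref{pencil}, $\Lambda$ is then of finite lattice type, and all the functors have finite length.
\end{proof}

We close with examples, which show that these results are sharp.

\begin{exam}
Let $G$ be a finite group. All completions of $\Z G$ are of finite lattice type exactly when every Sylow $p$-subgroup of $G$ is cyclic of order at most $p^2$ \cite[\S33]{CR}. For every other $G$, the space $\Zg^{tf}_{\Z G}$ has rank at least $3$. So the value found in \cite{PT} for the Klein four group is the least possible.
\end{exam}

\begin{exam}
Let $\Lambda=R[y]/(y^2)$, and let $\eta$ generate $\Ext^1_{\hL}(\hR,\hR)\cong\hR$. By the Smith normal form, the indecomposable $\hL$-lattices are $\hR$ and the middle terms of the classes $\pi^n\eta$. So the rank is $2$, in agreement with \cite{Pu}.

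In Corollary \ref{gap} it is not enough that $A$ itself be semisimple. Let $u\in\mathbb F_2[[x]]$ be transcendental over $\mathbb F_2(x)$, and let $R=\mathbb F_2(x,u^2)\cap\mathbb F_2[[x]]$ be F.~K.~Schmidt's discrete valuation domain. Then $R[u]$ is an order in a field, but its completion is $\hR[y]/(y^2)$. So the rank is again $2$.
\end{exam}

The last construction combines the functor of Ringel and Roggenkamp \cite{RR}, whose model theory is studied in \cite{Gr}, with a variant of the string algebras of \cite{BP,Sr}.

\begin{theorem}\label{values}
Let $R$ be a Dedekind domain and $r\geq1$. There is an $R$-order $\Lambda$ in $M_3(Q)\times M_4(Q)^{r-1}$ for which the Cantor-Bendixson rank of $\Zg^{tf}_\Lambda$ and the m-dimension of $\pp^1_\Lambda(\Tf_\Lambda)$ equal $r+2$.
\end{theorem}

\begin{proof}
Fix $P$ and put $k=R/P$. Let $D$ be the $k$-algebra with vertices $a_i,b_i,c_i$ for $1\leq i\leq r$, arrows
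\[\alpha_i:a_i\to c_i,\quad \beta_i:c_i\to b_i,\quad \delta_i:a_i\to b_i,\quad \gamma_i:c_i\to a_{i+1}\ \ (i<r),\]
and relations $\alpha_i\gamma_i=0=\gamma_i\alpha_{i+1}$. Paths are composed from left to right. Let $B$ be the corner of $D$ at the vertices $a_i,c_i$. Let $W_i$ be the span of the nontrivial paths ending at $b_i$. It has dimension $3$ for $i=1$, and $4$ otherwise. The left action of $B$ on $\bigoplus W_i$ is faithful. So $B$ embeds in $\prod\End_kW_i=\Gamma/\Gamma P$, where $\Gamma=M_3(R)\times M_4(R)^{r-1}$. Let $\Lambda$ be the preimage of $B$ in $\Gamma$.

For separable $A$ the m-dimension is the supremum of those of the completions \cite[Corollary 3.9]{GLT}. Away from $P$ these equal $1$, so we may assume that $R$ is complete and local. By \cite[Lemma 3.8]{GLT} the m-dimension is then one more than that of $\cI_P$. We show that the latter is $r+1$.

\smallskip
{\sl Step 1.} Passage to $D$.

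For $L\in\Tf_\Lambda$ let $\Phi(L)$ be the $D$-module with $B$-part $L/L\Gamma P$ and with $L\Gamma\otimes_\Gamma W_i$ at $b_i$, where $w\in W_i$ acts by $x\mapsto x\otimes w$. This functor is given by a pp-pair whose open set is $U_P$. It is full on lattices \cite{RR}: given a map $\Phi(L)\to\Phi(L')$, its components at the $b_i$ lift to a $\Gamma$-linear map $L\Gamma\to L'\Gamma$, which carries $L$ into $L'$. The modules $\Phi(L)$, for $L$ a lattice, are the finite dimensional $D$-modules whose socle lies at the $b_i$ and whose top vanishes there.

Each pp-subfunctor of $\Phi$ is generated by an element of $\Phi(L)$ for some lattice $L$ \cite[Lemma 2.3]{GLT}. By fullness, it is defined by a generator of the pp-type of that element over $D$. So the lattice $\mathcal P$ of these subfunctors is $\pp^1_D$ evaluated on the modules $\Phi(L)$. By Fact \ref{zg}(3), $\mathcal P$ and $\cI_P$ have the same m-dimension.

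\smallskip
{\sl Step 2.} The upper bound.

The algebra $D$ is a string algebra. The relations prevent any string from containing both a letter $\gamma_i$ and a letter $\gamma_j^{-1}$. So the only bands, up to rotation and inversion, are the $r$ words $\alpha_i\beta_i\delta_i^{-1}$, and paths in the bridge quiver have length at most $r-1$. By the main theorem of \cite{LPP}, a domestic string algebra over an algebraically closed field has m-dimension $n+2$, where $n$ is the greatest length of a path in its bridge quiver. Since $\pp^1_D$ embeds in the corresponding lattice over the algebraic closure of $k$, the m-dimension of $\mathcal P$ is at most $r+1$.

\smallskip
{\sl Step 3.} The lower bound.

For $\mathbf j\in\N^r$ let $M(\mathbf j)$ have the space $k[z]/(z^{j_i+1})$ at each of $a_i,b_i,c_i$. Let $\beta_i$ and $\delta_i$ act as the identity and $\alpha_i$ as $z$. Let $\gamma_i$ send $1$ to $z^{j_{i+1}}$ and annihilate the multiples of $z$. These modules have the form $\Phi(L)$. In them we identify the three spaces by means of $\beta_i$ and $\delta_i$. For $x$ at $a_1$ consider the formulas $\kappa_n\doteq(x\alpha_1^n=0)$ and
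\[\phi_{\mathbf j}\doteq\exists y_1\ldots\exists y_r\Big(x=y_1\alpha_1^{j_1}\wedge\bigwedge\nolimits_{i<r}y_i\gamma_i=y_{i+1}\alpha_{i+1}^{j_{i+1}}\Big).\]

Let $\mathbf j<\mathbf j'$ lexicographically. Since $\alpha_i\gamma_i=0$, $\phi_{\mathbf j'}$ implies $\phi_{\mathbf j}$. In $M(j_1+n,j_2,\ldots,j_r)$ the element $z^{j_1}$ satisfies $\kappa_{n+1}\wedge\phi_{\mathbf j}$ but not $\kappa_n$. In the same module $\phi_{\mathbf j'}$ implies $\kappa_n$. Indeed a solution outside $\kappa_n$ would force, successively for each $i$, that $j'_i=j_i$ and that $y_i$ is a unit.

So the formulas $\kappa_n+(\kappa_{n+1}\wedge\phi_{\mathbf j})$ form a strictly descending chain of type $\omega^r$. Each of the infinitely many consecutive intervals $[\kappa_n,\kappa_{n+1}]$ therefore has m-dimension at least $r$, and $\mathcal P$ has m-dimension at least $r+1$.
\end{proof}

Together with Theorem \ref{main} and Corollary \ref{gap}, this shows that over any Dedekind domain the finite ranks of the spaces $\Zg^{tf}_\Lambda$, for orders in separable algebras, are exactly $1,3,4,5,\ldots$

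\end{document}
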